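\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\begin{document}

\title{\textsc{Unbeatable Imitation in One Step}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Duersch, Oechssler, and Schipper proved that an imitator in a finite symmetric two-player game can be exploited without bound exactly when the relative payoffs contain a generalized rock-paper-scissors matrix. This note gives a two-paragraph proof. The initial actions from which the imitator can be exploited without bound are themselves the required matrix, as one sees by looking at his first defeat. No cycles, rankings of actions, or optimal strategies are needed.\\

\noindent \textbf{JEL-Classifications: } C72, C73.
\end{abstract}

\thispagestyle{empty}

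\newpage \setcounter{page}{1}\setlength{\baselineskip}{1.5em}

\begin{quote}
\textit{``It is only the first step that costs.'' Madame du Deffand}
\end{quote}

\section{Introduction}

Copying a rival who has just done better takes no foresight and little information. One might expect a shrewd opponent to make a player pay dearly for such a habit. Duersch, Oechssler, and Schipper (2010, Theorem 1) determine when she can. In a finite symmetric game, her cumulative lead can be made arbitrarily large precisely if there is a nonempty set of actions each of which is beaten by another action of the set. Given such a set, it is easy to exploit the imitator. The work lies in the converse: if all we know is that he can be exploited, where does the set come from?

The original proof extracts it from the course of play. The idea of this note is that the set can simply be written down. It consists of \emph{all initial actions from which the imitator can be exploited without bound}.

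The game of ``chicken'' shows why. Nothing beats ``straight'', so an imitator who starts there is safe. Only ``straight'' beats ``swerve'', so an imitator who starts with ``swerve'' is safe after his first defeat, and his total loss is bounded as well. The same holds in every finite game: if losses are bounded from all actions that beat $y$, then they are bounded from $y$. Put the other way round, every action with unbounded losses is beaten by another action with unbounded losses. This is the condition in the theorem.

The proof of Duersch, Oechssler, and Schipper (2010) consists of three lemmata. They restrict the behavior of an optimizing opponent, pass from a money pump to an ``imitation cycle'' of action profiles, and pass from this cycle to a submatrix.\footnote{Numbering and comparisons refer to the 2010 version. The journal version is Duersch, Oechssler, and Schipper (2012). To my knowledge, it also argues through imitation cycles.} The closest later work is by Ueda. He ranks the actions by removing unbeaten ones in succession (Ueda, 2022, proof of Theorem 2), and he combines this ranking with a convergence argument to show that imitation is unbeatable in time averages in a class of $n$-player games (Ueda, 2023, Theorem 2). Variants of the question are studied by Duersch, Oechssler, and Schipper (2014) for tit-for-tat and by Tsakas (2015) for perturbed payoffs.

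The ideas behind the present proof are classical, although I have not seen them applied to this theorem. Splitting off a first step and bounding the rest by a value function comes from dynamic programming (Bellman, 1957). That unboundedness must be inherited by one of finitely many successors is the observation behind K\"{o}nig's (1927) infinity lemma. The strategy in the easy direction is that of Duersch, Oechssler, and Schipper. No result from any of these works is assumed.

Section~\ref{model} fixes the notation. Section~\ref{iff} proves the theorem and then records a by-product. Section~\ref{discussion} compares the proofs and explains the role of finiteness.

\section{Model\label{model}}

The setting is that of Duersch, Oechssler, and Schipper (2010). Two players share a finite nonempty action set $X$, and a player who chooses $x$ against $y$ receives $\pi(x,y)\in\mathbb{R}$.

\begin{defin}[Relative payoff game]
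The relative payoff game of $(X,\pi)$ is $(X,\Delta)$ with $\Delta(x,y):=\pi(x,y)-\pi(y,x)$. Action $x$ \emph{beats} action $y$ if $\Delta(x,y)>0$.
\end{defin}

Let $\hat{\Delta}:=\max_{x,y}\Delta(x,y)$. In periods $t=0,1,\ldots$, the \emph{opponent} (she) chooses arbitrary actions $x_t$. The \emph{imitator} (he) starts with some $y_0\in X$ and continues with
\begin{equation}\label{rule}
y_{t+1}=\left\{
\begin{array}{ll}
x_t & \text{if } x_t \text{ beats } y_t,\\
y_t & \text{otherwise.}
\end{array}\right.
\end{equation}
A sequence of action profiles obeying (\ref{rule}) is a \emph{play from} $y_0$. The opponent \emph{wins} period $t$ if $x_t$ beats $y_t$. Her lead after period $T$ is
\begin{equation*}
D(T):=\sum_{t=0}^{T}\Delta(x_t,y_t).
\end{equation*}

\begin{defin}[Money pump]\label{pump}
Imitation is \emph{subject to a money pump} if there is no $M\in\mathbb{R}_+$ such that $\limsup_{T\to\infty}D(T)\leq M$ for all plays from all initial actions.
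\end{defin}

Since all plays are admitted, the opponent may know $y_0$, condition on the history, or randomize.\footnote{The 2010 paper words the definition for an opponent who maximizes her lead under the overtaking criterion. The proof below covers this reading too. A bound for all plays holds in particular for hers. In the other direction, the proof exhibits a play with $D(T)\to\infty$. It overtakes every play from the same initial action with $\limsup_T D(T)<\infty$, so a maximizer chooses none of the latter.} Write $V(y)$ for the supremum of $D(T)$ over all $T$ and all plays from $y$. It lies in $[0,\infty]$, because $x_0=y$ gives $D(0)=0$.

\section{A Short Proof of the Condition for a Money Pump\label{iff}}

An example shows which set the proof selects.

\begin{ex}[Rock-Paper-Scissors with Two More Actions]
Add to rock-paper-scissors an action $L$ that is beaten by $R$, $P$, and $S$, and an outside option $O$ that ties with everything. An imitator who starts with $O$ is never defeated, so $V(O)=0$. From any other start he can be defeated in every period. Thus $V$ is infinite exactly on $\{R,P,S,L\}$. Each action of this set is beaten within the set, although $L$ lies on no cycle.
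\end{ex}

\begin{defin}[Generalized Rock-Paper-Scissors Game]\label{grps}
The restriction of $\Delta$ to a nonempty set of actions $\bar{X}\subseteq X$ is a \emph{generalized rock-paper-scissors matrix} if every $y\in\bar{X}$ is beaten by some $x\in\bar{X}$. If such a set exists, $(X,\Delta)$ is a \emph{generalized rock-paper-scissors game}.
\end{defin}

\begin{theo}[Duersch, Oechssler, and Schipper]\label{main}
For every finite symmetric game $(X,\pi)$, the following are equivalent:
\begin{itemize}
\item[(i)] Imitation is subject to a money pump.
\item[(ii)] $(X,\Delta)$ is a generalized rock-paper-scissors game.
\end{itemize}
\end{theo}

\noindent \textsc{Proof. } (i) $\Rightarrow$ (ii): Let $X_\infty:=\{y\in X: V(y)=\infty\}$. This set is nonempty, since otherwise $M=\max_y V(y)$ would be a bound as in Definition~\ref{pump}. Take $y\in X_\infty$ and any play from $y$ with $D(T)>0$. Before her first win, the opponent gains nothing and the imitator stays at $y$. That win, with some action $x$ that beats $y$, yields at most $\hat{\Delta}$, and the periods after it form a play from $x$. Hence
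\begin{equation}\label{step}
D(T)\leq\hat{\Delta}+V(x).
\end{equation}
The left side can be made arbitrarily large, and there are only finitely many $x$. So $V(x)=\infty$ for some $x$ that beats $y$. Thus $\bar{X}=X_\infty$ satisfies Definition~\ref{grps}.

(ii) $\Rightarrow$ (i): Start the imitator anywhere in $\bar{X}$, and let the opponent always choose an action in $\bar{X}$ that beats his current one. He copies it and so remains in $\bar{X}$. In every period she gains at least the smallest positive entry of $\Delta$, so $D(T)\to\infty$.\hfill $\Box$\\

This completes the proof of the theorem. As a by-product, the argument tells us what happens from each initial action, even in games that admit a money pump.

\begin{prop}\label{start}
Let $(X,\pi)$ be a finite symmetric game. An action lies in $X_\infty$ if and only if it belongs to some generalized rock-paper-scissors submatrix of $\Delta$. From any other action, the opponent wins at most $|X|-1$ periods, so $D(T)\leq(|X|-1)\hat{\Delta}$ for all $T$.
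\end{prop}

\noindent \textsc{Proof. } By the first paragraph of the preceding proof, $X_\infty$ satisfies Definition~\ref{grps} whenever it is nonempty. By the second, it contains every set that satisfies this definition.

Now let $V(y)<\infty$ and let $x$ beat $y$. The opponent may open with $x$ and continue with any play from $x$, so $V(x)\leq V(y)-\Delta(x,y)<V(y)$. Therefore, along a play that starts outside $X_\infty$, the number $V(y_t)$ falls strictly after each win and is otherwise unchanged. It can take at most $|X|$ values.\hfill $\Box$\\

The bound is attained if $X=\{1,\ldots,m\}$ and $\pi(x,y)$ equals $1$ for $x>y$ and $0$ otherwise. Against an imitator who starts at $1$, the actions $2,3,\ldots,m$ yield a lead of $m-1$.

\section{Summary and Discussion\label{discussion}}

Table~\ref{summary} lists what each argument needs for the harder direction. The earlier ones follow the imitator until he returns to an action or settles down, and they must construct a cycle or a ranking on the way. Even with the optimizing opponent removed, the cycle argument has to discard the periods without a win, find a repetition, and turn the segment between the repetitions into a submatrix. Here the submatrix is specified in advance, and the imitator is followed only up to his first switch.

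\begin{table}[h!]
\caption{Comparison of Proofs}\label{summary}
\begin{center}
\footnotesize
\begin{tabular}{lll}\hline\hline
\textbf{Reference} & \textbf{Quantity bounded} & \textbf{Steps}\\ \hline
Duersch, Oechssler, and & total lead & behavior of the maximizer;\\
Schipper (2010, Thm.~1) & & from a money pump to a cycle;\\
 & & from a cycle to a submatrix\\ \hline
Ueda (2023, Thm.~2) & average lead & recursive ranking of actions;\\
 & ($n$ players) & actions played infinitely often;\\
 & & convergence, in three cases\\ \hline
Section~\ref{iff} & total lead & inequality~(\ref{step})\\ \hline
\end{tabular}
\end{center}
\end{table}

Both directions use the finiteness of $X$, and neither holds without it, even for bounded payoffs. First, let $X=\{0,1,2,\ldots\}$ and let $\pi(x,y)$ equal $1$ for $x<y$ and $0$ otherwise. By counting down from $y$ and then staying at $0$, the opponent secures a permanent lead of $y$, so no bound $M$ serves for all initial actions. Yet the least element of any nonempty set of actions is unbeaten within that set. Second, let $X=[0,1)$ and $\pi(x,y)=x$. Now every action is beaten. But $\Delta(x_t,y_t)\leq y_{t+1}-y_t$ in every period, so the lead stays below $1$. A characterization for infinite games must therefore take into account more than the presence of a generalized rock-paper-scissors submatrix.

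\end{document}
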